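\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\eps{\varepsilon}
\def\d{\delta}
\def\vs{\varsigma}
\def\RR{\mathbb R}
\def\tt{\mathsf t}
\def\xx{\mathsf x}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cQ{\mathcal Q}
\def\cY{\mathcal Y}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf A short proof of shock formation and vorticity creation\\ for 3d Euler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Buckmaster, Shkoller and Vicol that the 3d non-isentropic Euler equations form a stable, asymptotically self-similar point shock and create vorticity along the way. One first-order energy estimate shows that the solution stays regular, up to the blowup time, in coordinates attached to the fast sound waves. The blowup profile then comes from Taylor's formula, and the vorticity bounds from Cauchy's formula.
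\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The velocity $u$, density $\rho>0$ and entropy $k$ of an ideal gas are functions of $(\tt,\xx)\in\RR\times\RR^3$ which obey
\begin{equation}\label{euler}
\rho(\p_\tt u+u\cdot\nabla u)+\nabla p=0,\qquad \p_\tt\rho+\operatorname{div}(\rho u)=0,\qquad \p_\tt k+u\cdot\nabla k=0,
\end{equation}
where $p=\frac1\gamma\rho^\gamma e^k$ and $\gamma>1$. Put $\alpha=\frac{\gamma-1}2$, and let $\sigma=\frac1\alpha\rho^\alpha e^{k/2}$ be the scaled sound speed. With $\omega=\operatorname{curl}u$, the specific vorticity $\zeta=\omega/\rho$ satisfies
\begin{equation}\label{vort}
\p_\tt\zeta+u\cdot\nabla\zeta-\zeta\cdot\nabla u=\tfrac{\alpha\sigma}{\gamma\rho}\,\nabla\sigma\times\nabla k .
\end{equation}
A sound wave that steepens while crossing an entropy gradient therefore generates vorticity, through a force which becomes infinite at the shock. We give a new proof of the following result of Buckmaster, Shkoller and Vicol \cite{BSV3}.

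\begin{theorem}[Rough statement of the main theorem]\label{thm:rough}
Let $m\ge18$ and let $\eps>0$ be small. There is an $H^m$-open set of data, with steepest slope close to $-1/\eps$, whose solutions to \eqref{euler} blow up after a time $O(\eps)$ at exactly one point. The time and the place can be computed from the data. The singularity is a $C^{1/3}$ cusp, and the rescaled solution converges to a generic self-similar solution of the Burgers equation. The vorticity stays bounded. For suitable irrotational data in this set, vorticity appears at once and is nonzero at the shock.
\end{theorem}

The precise statements are Theorems \ref{thm:main} and \ref{thm:open}. Our open set contains the data of \cite{BSV3}; Remark \ref{rem:compare} compares the conclusions.

\subsection{Prior results}

In one dimension, gradient blowup is classical \cite{Lax,John}. In three dimensions, Sideris \cite{Si} proved breakdown by contradiction. Alinhac \cite{Al99} constructed the first singularity for quasilinear wave equations, using characteristic coordinates and a Nash--Moser scheme. Christodoulou \cite{Ch} (see also \cite{ChMi}) treated irrotational flows through the geometry of the sound cones. His top-order energy grows at a rate independent of the number of derivatives, and a descent scheme recovers bounds at lower order.

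Luk and Speck extended that method to flows with vorticity \cite{LS1} and with entropy \cite{LS2}, by means of a wave--transport--div--curl system. The papers \cite{BSV1,BSV2,BSV3} work instead in modulated self-similar variables, and close a large family of weighted pointwise bounds. For the 3d non-isentropic problem, \cite{BSV3} and \cite{LS2} are the closest works, and each takes over a hundred pages. Shkoller and Vicol \cite{SV} obtained characteristic energy estimates without derivative loss, using differentiated Riemann variables. Their paper and \cite{AS1,AS2} follow the solution past the first blowup time, which we do not attempt. For general small irrotational data, see \cite{KWYY}.

\subsection{Main ideas in the proof}

We write the fast characteristic surfaces as graphs $x_1=\phi(t,\xi)$, so that the shock forms when $\mu=\p_1\phi$ vanishes. We differentiate the first-order symmetric system $m$ times in $(t,\xi)$. Three observations close the estimate.

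First, the terms with $m+1$ derivatives of $\phi$ disappear when we use Alinhac's good unknown \cite{Al89}. This costs a factor $1/\mu$, which is acceptable because the top-order energy is allowed to grow.

Second, the commutators, whose size depends on $m$, do not affect the rate of growth. The four slower wave families all cross the fast surfaces in the same direction. A monotone weight, as in Alinhac's ghost weight method \cite{Al01}, thus gives them an arbitrarily large coercive term. The equation of the fast family is divisible by $\mu$, and so are its main commutators. The rate that remains is the norm of a $2\times2$ matrix, about $\sqrt2$.

Third, the energy contains time derivatives, so one application of Hardy's inequality bounds $m-1$ derivatives up to the blowup time. This replaces the descent scheme. Vorticity and entropy play no separate role in any of this.

The tools named above are borrowed, as are Christodoulou's idea of a singular top-order energy with a universal rate, and the scaling and symmetrizing variables of \cite{BSV3}. The use of transversality to bound the vorticity is in \cite{LS1,BSV3}. Reading off a cusp from a smooth parametrization is also classical; see \cite{CEHL,Al99} and, in one dimension, \cite{ACG}. What appears to be new is the estimate of Section \ref{sec:energy}. We quote only the local theory for hyperbolic equations and standard calculus inequalities.

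\subsection{Outline}

Section \ref{sec:var} introduces the variables and Section \ref{sec:results} states the results. Sections \ref{sec:boot}--\ref{sec:close} prove regularity in characteristic coordinates. Section \ref{sec:profile} describes the singularity, Section \ref{sec:vort} treats the vorticity, and Section \ref{sec:end} concludes. The calculus inequalities are in the Appendix.

\section{Transforming the Euler equations into characteristic variables}\label{sec:var}

\subsection{Rescaled Riemann variables}

Let $h=e^{k/(2\gamma)}$ and $q=\sigma/h$. Then \eqref{euler} becomes
\[
(\p_\tt+u\cdot\nabla)u+\alpha h^2q\nabla q=0,\qquad(\p_\tt+u\cdot\nabla)q+\alpha q\operatorname{div}u=0,\qquad(\p_\tt+u\cdot\nabla)h=0 .
\]
We write $\check x=(x_2,x_3)$, and sum over $\nu\in\{2,3\}$. Fix $\kappa_0>0$, put $\d=\eps^{1/2}$ and $\beta=\frac{1+\alpha}2$, and set
\begin{gather}
\tt=\beta^{-1}\eps(\d t-1),\qquad \xx_1=\d^3(x_1+\kappa_0t),\qquad\check\xx=\d\check x,\label{scale}\\
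u_1+q=\kappa_0+\d w,\qquad u_1-q=\d z,\qquad\sqrt2\,\check u=\d a,\qquad\sqrt2\,(h-1)=\d b.\notag
\end{gather}
Let $v=(w,v^\perp)$ with $v^\perp=(z,a,b)$. Data are posed at $t=0$, and the shock will form near $t=1/\d$. Denoting derivatives in $(t,x)$ by $D$, we have
\begin{equation}\label{sys}
D_tv+A^1D_1v+\d^2A^\nu D_\nu v=0,
\end{equation}
where the $A^j$ are polynomials in $\d v$. The matrix $S=S(h)$ of the form $2\d^{-2}(|du|^2+h^2dq^2+dh^2)$ symmetrizes \eqref{sys}. Up to smooth multiples of $h-1$,
\begin{equation}\label{diag}
S=\mathrm{Id},\qquad A^1=\operatorname{diag}(\lambda_1,\dots,\lambda_5),
\end{equation}
where
\[
\lambda_1=\d\big(w+\tfrac{1-\alpha}{1+\alpha}z\big),\qquad\lambda_2=\tfrac{u_1-\alpha q}\beta-\kappa_0,\qquad\lambda_3=\lambda_4=\lambda_5=\tfrac{u_1}\beta-\kappa_0 .
\]
Thus $\lambda_i\le-c<0$ for $i\ge2$ when $\d v$ is small. Also $A^\nu_{11}=u_\nu/\beta$.

For $\pi\in\RR^2$ and $n=(1,-\pi)$, the largest eigenvalue of $A=A^1-\pi_\nu A^\nu$ is simple, and equals
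\[
\lambda(\d v,\pi)=\beta^{-1}(u\cdot n+\alpha\sigma|n|)-\kappa_0 .
\]
Its right eigenvector is $(du,d\sigma,dk)=(n/|n|,1,0)$. Its left eigenvector $\ell$, normalized by $\ell_1=1$, is proportional to $|n|^{-1}n\cdot du+h\,dq$. Hence
\begin{equation}\label{eig}
\lambda=\d w+O(\d|v^\perp|+|\pi|^2),\qquad\ell=e_1+O(|h-1|+|\pi|).
\end{equation}

\subsection{Coordinates adapted to the fast sound waves}

We change variables by $x=\Phi(t,\xi)=(\phi(t,\xi),\check\xi)$ and keep the name $v$. From now on $\p$ denotes derivatives in $(t,\xi)$, and $\p^j$ is the array of all those of order $j$, time derivatives included. With $\mu=\p_1\phi$,
\[
D_1=\mu^{-1}\p_1,\qquad D_t=\p_t-\phi_tD_1,\qquad D_\nu=\p_\nu-\phi_\nu D_1 .
\]
We evaluate $A,\lambda,\ell$ at $\pi=\d^2\check\nabla\phi$. Multiplying \eqref{sys} by $\mu$ gives
\begin{equation}\label{E}
\cE:=\mu(\p_tv+\d^2A^\nu\p_\nu v)+(A-\phi_t)\p_1v=0 .
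\end{equation}

We need the eikonal equation $\phi_t=\lambda$ only where $\mu$ may become small. Let $B_j$ be the closed ball of radius $j$ about $0$, and let $\cC=(2,\infty)\times B_1$. Fix two smooth cutoffs with values in $[0,1]$. The first, $\chi(t,\xi)$, is a product of a function of $t$ and a function of $\xi$; it equals $1$ on $\cC$ and is supported in $[1,\infty)\times B_2$. The second, $\chi_0(\xi)$, is radially nonincreasing, equals $1$ on $B_2$, and is supported in $B_3$. With $w_0=w|_{t=0}$ and $\Theta=\chi_0w_0$, define $\phi$ by
\begin{equation}\label{H}
\cH:=\phi_t-\chi\lambda-(1-\chi)\d\Theta=0,\qquad\phi(0,\xi)=\xi_1 .
\end{equation}
In particular $\phi=\xi_1$ outside $B_3$. Set
\[
\mathsf c=\frac{(1-\chi)(\lambda-\d\Theta)}\mu,\qquad L=\p_t+\mathsf c\,\p_1,\qquad\cG=\ell\cdot(Lv+\d^2A^\nu\p_\nu v).
\]
Since $\ell A=\lambda\ell$ and $\lambda-\phi_t=\mu\mathsf c-\cH$, \emph{every} pair $(v,\phi)$ with $\mu>0$ satisfies
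\begin{equation}\label{key}
\ell\cdot\cE=\mu\,\cG-(\ell\cdot\p_1v)\,\cH .
\end{equation}
For a solution, therefore, $\cG=0$ and $L=D_t+\lambda D_1$.

\subsection{Self-similar Burgers profiles}

Let $P$ be a cubic form on $\RR^3$ such that $\p_1P$ is positive definite. Such forms make up a ten-parameter family. The relation
\begin{equation}\label{WP}
-y_1=W_P+P(W_P,\check y)
\end{equation}
defines a real analytic function $W_P(y)$ on $\RR^3$. Since $x_1=tw-P(w,\check x)$ defines a self-similar solution of $w_t+ww_{x_1}=0$ for $t<0$, we have
\[
-\tfrac12W_P+(\tfrac32y_1+W_P)\p_1W_P+\tfrac12\check y\cdot\check\nabla W_P=0 .
\]
From $W_P=-y_1-P(-y_1,\check y)+O(|y|^5)$ we see that $\nabla^3W_P(0)$ determines $P$, and that the genericity condition $\nabla^2\p_1W_P(0)>0$ holds.

We write $\bar W=W_{\bar P}$ for $\bar P(p)=p_1^3+p_1|\check p|^2$, and $\br y=(1+y_1^2+|\check y|^6)^{1/6}$. Then $y_1\bar W\le0$ and $\p_1\bar W=-(1+|\check y|^2+3\bar W^2)^{-1}$, which is at least $-\frac34$ outside $B_1$ and at least $-\frac13$ outside $B_4$. By homogeneity, $|\p^I\bar W|\le C_I\br y^{1-3I_1-|\check I|}$ for each multi-index $I$.

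\section{Main results}\label{sec:results}

\subsection{The data}

Fix $m\ge18$, $C_0\ge1$ and $0<r\le1$. Constants $c,C$, and those implicit in $O(\cdot)$ and $\approx$, depend only on $\gamma,\kappa_0,m,C_0,r$. We first choose $\vs_*$ small, and then $\eps$ small. Let
\[
4\le R\le\eps^{-1/10},\qquad\d^{2/5}\le\vs_0\le\vs_1\le\vs_2\le\vs_* .
\]
The set $\cF$ consists of all $v_0\in H^m(\RR^3)$ such that
\begin{subequations}\label{data}
\begin{gather}
\|\nabla v_0\|_{L^\infty}+\|\nabla^mv_0\|_{L^2}+\d^{2/3}\|w_0\|_{L^\infty}+\d^{-1}\|v_0^\perp\|_{L^\infty}+\d^{-2}\|\p_1v_0^\perp\|_{L^\infty}<C_0,\label{d1}\\
|\p_1w_0|<C_0\big((1+|x_1|)^{-2/3}+\d\big)\ \text{ on }\RR^3,\qquad\p_1w_0>-\tfrac12\ \text{ for }|x|\ge4,\label{d2}\\
\|w_0-\bar W\|_{C^4(B_r)}<\vs_0,\label{d3}\\
|w_0-\bar W|<\vs_0\br x,\quad|\p_1(w_0-\bar W)|<\vs_1\br x^{-2},\quad|\check\nabla(w_0-\bar W)|<\vs_2\quad\text{on }B_R.\label{d4}
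\end{gather}
\end{subequations}
Then $\p_1w_0$ has a unique, nondegenerate minimum, at a point $\xi_0=O(\vs_0)$. Since $\bar W\p_1\chi_0\ge0$, we also have
\begin{equation}\label{outside}
\p_1w_0\ge-\tfrac45\quad\text{and}\quad\p_1\Theta\ge-\tfrac45\qquad\text{outside }B_1 .
\end{equation}

We compare with the Burgers evolution of $w_0$. For $0\le\d t\le1.1$ put
\[
\phi^B=\xi_1+\d t\,\Theta(\xi),\qquad w^B=w_0(\eta,\check\xi),\qquad v^B=(w^B,0),\qquad\text{where}\quad\eta+\d t\,w_0(\eta,\check\xi)=\phi^B .
\]
We take the branch $\eta(t,\xi)$ that is increasing in $\xi_1$ and equals $\xi_1$ on $B_2$. By \eqref{outside} it is well defined, with $\p_1\eta\approx1$, $|\check\nabla\eta|\le C$ and $|\p_t\eta|\le C\d^{1/3}$. By \eqref{d1}, the derivatives of $(v^B,\phi^B)$ of orders $1$ to $m-2$ are bounded by $C$. Those of orders $m-1$ and $m$ are bounded by $C$ in $L^2$ of each unit cube.

\subsection{Statement of the main theorem}

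\begin{theorem}[Shock formation, asymptotic stability and vorticity creation]\label{thm:main}
For $v_0\in\cF$, the solution of \eqref{sys} has a finite lifespan $T_*$ and lies in $C([0,T_*);H^m)\cap C^1([0,T_*);H^{m-1})$. It has the following properties.
\begin{enumerate}[label=\rm(\roman*),leftmargin=.35in]
\item As functions of $(t,\xi)$, $v$ and $\phi$ are of class $C^{m-4}$ on $[0,T_*]\times\RR^3$, and
\begin{equation}\label{main}
\|\p^j(v-v^B,\phi-\phi^B)\|_{L^\infty}\le C\d^{1-3j/20},\qquad0\le j\le14 .
\end{equation}
In particular $|u_1-\sigma|+|\check u|+|k|\le C\eps$ and $|\sigma-\frac{\kappa_0}2|\le C\eps^{1/6}$.

\item $T_*$ is the first time at which $\mu$ vanishes. It does so at a single label $\xi_*$, and
\[
\d T_*=-1/\p_1w_0(\xi_0)+O(\eps),\qquad\xi_*=\xi_0+O(\d).
\]
Away from $x_*=\Phi(T_*,\xi_*)$, the solution is $C^{m-4}$ in $(t,x)$ up to time $T_*$.

\item In physical variables, $\|\nabla u\|_{L^\infty}\approx\|\nabla\sigma\|_{L^\infty}\approx(\tt_*-\tt)^{-1}$, where $\tt_*$ is the blowup time. If $\mathsf N=n/|n|$ and $\mathsf T\perp\mathsf N$ is a unit vector, then $\p_{\mathsf T}(u,\sigma)$, $\mathsf T\cdot\p_{\mathsf N}u$, $\mathsf N\cdot\p_{\mathsf N}u-\p_{\mathsf N}\sigma$ and $\nabla k$ are bounded by $C$. The solution is $C^{1/3}$ in space, uniformly up to $T_*$, and $w(T_*,\cdot)$ has no better H\"older exponent at $x_*$.

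\item There are modulation functions $\tau(t)=(1+O(\vs_0))\d(T_*-t)$ and $p^*(t)\in\RR^3$, and a quadratic polynomial $f(t,\check x)$, all $C^1$ on $[0,T_*]$, with the following properties. Define $y$ and $W$ by
\begin{equation}\label{ss}
y_1=\tau^{-3/2}\big(x_1-\chi_0(x)f\big),\qquad\check y=\tau^{-1/2}(\check x-\check p^*),\qquad w=p_1^*+\tau^{1/2}W(t,y).
\end{equation}
Then $W-\bar W$ vanishes at $y=0$ with its first and second derivatives, and
\begin{equation}\label{Hm}
\|\nabla_y^mW\|_{L^2_y}+\|\nabla_yW\|_{L^\infty}+\tau^{-1/2}\big(\|\nabla^m_yv^\perp\|_{L^2_y}+\|\nabla_yv^\perp\|_{L^\infty}\big)\le C .
\end{equation}
Where $\xi\in B_{r/4}$ we have
\begin{equation}\label{near}
|\p_y^I(W-\bar W)|\le C\vs_0\br y^{1-3I_1-|\check I|},\qquad|I|\le4 .
\end{equation}
Where $(\eta,\check\xi)\in B_R$, the bounds \eqref{d4} hold for $W(t,y)$, multiplied by $C$. As $t\to T_*$ these regions exhaust $\RR^3_y$, and $W\to W_P$ in $C^{14}_{\rm loc}$ for some $P=\bar P+O(\vs_0)$.

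\item The physical particle flow $X$ satisfies $|\nabla X-\mathrm{Id}|\le C\eps^{1/3}$. Moreover $|\omega|\le C$, and
\[
|\zeta\circ X-\zeta_0|\le C\eps^{1/3}(|\zeta_0|+|\nabla k_0|)\qquad\text{at every label.}
\]

\item Let $\xx_0$ be the label of the particle that reaches the blowup point. Suppose that $\omega_0=0$ and that, for a fixed $c_1>0$ (on which constants may also depend),
\begin{equation}\label{create}
-\p_1w_0(x_1,\check\xi_0)\ge c_1x_1^{-2/3}\ \text{ for }1\le x_1\le\tfrac{2\kappa_0}\d,\qquad|e_1\times\nabla k_0(\xx_0)|\ge c_1|\nabla k_0(\xx_0)|>0 .
\end{equation}
Then $\omega\ne0$ along this particle at every later time, and $|\omega|\ge c\,\eps^{1/3}|\nabla k_0(\xx_0)|$ near the blowup point, up to the blowup time.
\end{enumerate}
\end{theorem}

\begin{theorem}[Open set of initial conditions]\label{thm:open}
The set $\cF$ is open in $H^m$. For $C_0$ large, it contains smooth irrotational data, constant outside a compact set, which satisfy \eqref{create}. For suitable parameters it contains the data of \cite[Theorem 3.2]{BSV3}, with any fixed constant in the $\dot H^m$ hypothesis made there.
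\end{theorem}

\begin{remark}\label{rem:compare}
The self-similar time of \cite{BSV3} corresponds to $s=-\log(\eps\tau)$, and the unknowns $(Z,A,K)$ there correspond to $\d v^\perp$. For those data, (ii) places the blowup at $\tt_*=O(\eps^2)$ and $\xx_*=O(\eps)$. Part (iv) gives errors $C\eps^{1/10},C\eps^{1/11},C\eps^{1/12}$ in place of $\eps^{1/11},\eps^{1/12},\eps^{1/13}$, and (v) gives $C\eps^{1/3}$ in place of $\eps^{1/20}$. We do not need $\kappa_0$ to be large.

There are two differences in form. We follow the front by the localized shear \eqref{ss} rather than by a rotating frame. Also, \cite[Theorem 3.2]{BSV3} records the bootstrap inequalities of its own proof. These propagate further weighted hypotheses, on second derivatives and on the far field, with explicit numerical constants. We do not make those hypotheses and do not reproduce that list; parts (i), (iii) and (iv) take its place.
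\end{remark}

\section{Bootstrap assumptions}\label{sec:boot}

Until the end of Section \ref{sec:close1} we take $v_0\in\cF\cap H^\infty$. We use the standard local theory \cite{Ma}. An $H^m$ solution of \eqref{sys} exists locally and is unique among Lipschitz solutions. It continues, with all its regularity, while $\d v$ is small and $Dv$ is bounded. By the method of characteristics, the smooth solution of \eqref{H} continues while $\p\phi$ and $\p^2\phi$ are bounded.

\begin{lemma}\label{lem:start}
The solution exists for $t\le1$. There $|\d v|\le C\d^{1/3}$ and $\|\p v\|_{L^\infty}+\|\p^m(v,\phi)(t)\|_{L^2}\le C$.
\end{lemma}
\begin{proof}
In the variables $(t,x)$, suppose that $|\nabla v|\le C_1$ on a subinterval $[0,t]$. Then $|v-v_0|\le CC_1$. By \eqref{A3}, the usual $\dot H^m$ energy grows at rate $C\d C_1$, so $\|\nabla^mv\|_{L^2}\le C$ for small $\d$. Interpolation gives $|\nabla(v-v_0)|\le CC_1^{1-2/(2m-3)}$, which improves the assumption if $C_1$ is large. Time derivatives are bounded by \eqref{sys} and \eqref{A3}. Finally $\phi=\phi^B$ for $t\le1$, and composition with this map preserves the bounds.
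\end{proof}

Our bootstrap assumption is that $(v,\phi)$ is smooth on $[0,T]\times\RR^3$, where $1\le T\le1.1/\d$, and that
\begin{equation}\label{boot}
\mu>0,\qquad\|(v-v^B,\phi-\phi^B)\|_{C^3([0,T]\times\RR^3)}\le\d^{1/2}.
\end{equation}
Thus $|\d v|\le C\d^{1/3}$, $v$ is bounded on bounded sets of $\xi$, and the derivatives of $(v,\phi)$ of orders $1$ to $3$ are bounded.

\begin{lemma}\label{lem:mu}
We have $\d T\le1+C\vs_0\le1.01$, and $\mu\ge\frac1{10}$ outside $\cC$. Moreover,
\begin{equation}\label{mu}
\mu_t=\d\big(\p_1\Theta+O(\d^{1/2})\big),\qquad\mu(t,\xi)=\tfrac tT\,\mu(T,\xi)+\tfrac{T-t}T\big(1+O(\d^{1/2})\big).
\end{equation}
In particular $\d/\mu\le1.02/(T-t)$.
\end{lemma}
\begin{proof}
On the support of $\chi$ we have $\Theta=w^B$, so $\phi_t=\d\Theta+\chi(\lambda-\d w^B)$. Differentiating and using \eqref{boot} gives the first formula. Integrate it over $[0,T]$ and over $[t,T]$, and eliminate $\p_1\Theta$, to get the second. The bound on $T$ follows from $\mu(T,0)>0$, and the bound outside $\cC$ from \eqref{outside}.
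\end{proof}

\section{$L^\infty$ bounds along trajectories}\label{sec:traj}

Call a curve \emph{slow} if $-C\le\dot x_1\le-c$ and $|\dot{\check x}|\le C\d^2$. Particle paths are slow, and so are the integral curves of $D_t+\lambda_iD_1$ for $i\ge2$. Since $\phi_t=O(\d)$, along a slow curve
\begin{equation}\label{trans}
\mu\dot\xi_1=\dot x_1-\phi_t-\phi_\nu\dot x_\nu\approx-1,\qquad\text{and hence}\qquad\int_{\{|\xi_1|\le1\}}\frac{dt}\mu\le C,\quad\int_0^T\frac{dt}\mu\le\frac C\d .
\end{equation}

\begin{lemma}\label{lem:C0}
We have $|v-v^B|+|\phi-\phi^B|\le C\d$.
\end{lemma}
\begin{proof}
Since $b$ is transported, $|b|\le C_0\d$ and $h-1=O(\d^2)$. By \eqref{sys} and \eqref{diag}, $(D_t+\lambda_iD_1)v_i=O(\d^2/\mu)$ for $i\ge2$. So \eqref{trans} gives $|v^\perp|\le C\d$, and \eqref{eig} becomes
\begin{equation}\label{eig2}
\lambda=\d w+O(\d^2),\qquad\ell=e_1+O(\d^2).
\end{equation}
The equation $\cG=0$ now reads
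\[
\p_tw+\d\,\tfrac{1-\chi}\mu\,(w-\Theta)\p_1w=O(\d^2).
\]
The function $w^B$ solves the same equation with zero right side. Indeed, $w^B=\Theta$ on $B_2$, while outside $B_2$ we have $\chi=0$ and $\phi=\phi^B$, and this is the Burgers equation. Thus $w-w^B$ solves a transport equation with source $O(\d|w-w^B|+\d^2)$ and zero data, and so it is $O(\d)$. Finally $\p_t(\phi-\phi^B)=\chi(\lambda-\d w^B)=O(\d^2)$.
\end{proof}

This proof used only the bounds on $\d v$, $\p v$ and $\p\phi$, and the lower bound for $\mu$ outside $\cC$. By Lemma \ref{lem:start}, it applies on $[0,1]$ without \eqref{boot}. Under \eqref{boot}, interpolation by \eqref{A1} gives
\begin{equation}\label{perp}
\|v^\perp\|_{C^2}\le C\d^{2/3}.
\end{equation}

\section{$\dot H^m$ bounds}\label{sec:energy}

\begin{proposition}\label{prop:energy}
Under \eqref{boot}, for $0\le t<T$,
\begin{equation}\label{top}
\d\int_0^t\|\p^m(v,\phi)\|_{L^2}^2\,dt'\le C\big(\d(T-t)\big)^{-3/2},\qquad\|\p^m(v,\phi)(t)\|_{L^2}\le C\big(\d(T-t)\big)^{-5/4}.
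\end{equation}
\end{proposition}

\subsection{The good unknown}

For a space-time multi-index $I$ of length $m$, set
\[
\psi=\mu^{-1}\p^I\phi,\qquad\dot v=(\dot w,\dot v^\perp)=\p^Iv-\psi\,\p_1v .
\]
Let $\Gamma$ be a large constant and $g=\Gamma g_1(\xi_1)g_2(\check\xi)\ge0$. Here $g_1,g_2$ are fixed smooth functions, $g_1'$ and $g_2$ are nonnegative and compactly supported, and $g_1'g_2\ge1$ on $B_3$. Write $\Omega_t=[0,t]\times B_3$ and, summing over $I$, define
\begin{align*}
E(t)&=\sum\int_{\RR^3}e^g\mu\,\big(\br{S\dot v,\dot v}+\psi^2\big),&N(t)&=\d\sum\int_0^t\!\!\int_{\RR^3}e^g\big(|\dot v|^2+\psi^2\big),\\
\cD(t)&=\sum\int_{\Omega_t}e^g|\dot v^\perp|^2,&M(t)^2&=\d^{-1}\big(1+N(t)\big).
\end{align*}
In this section, dependence of constants on $\Gamma$ is shown by a subscript.

For an expression $\cP$ in $(t,\xi,v,\p v,\p\phi)$, let $\cP'[\cdot,\cdot]$ be its linearization in $(v,\phi)$ at the solution. Abbreviate $\cP'=\cP'[\p^Iv,\p^I\phi]$.

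If $(v,\phi)$ is varied in the direction $(\p^Iv,\p^I\phi)$, then $v\circ\Phi^{-1}$ varies in the direction $\dot v\circ\Phi^{-1}$. Now $\cE$ is $\mu$ times the left side of \eqref{sys}, which vanishes identically at the solution. This gives Alinhac's identity
\begin{equation}\label{lin1}
\cE'=\mu\big(D_t+A^1D_1+\d^2A^\nu D_\nu\big)\dot v+\d\,dA^1[\dot v]\,\p_1v+\d^3\mu\,dA^\nu[\dot v]\,D_\nu v .
\end{equation}
Let $\lambda_v,\lambda_\pi$ be the derivatives of $\lambda$ in its two arguments. Substituting $(\p^Iv,\p^I\phi)=(\dot v+\psi\p_1v,\psi\mu)$ yields
\begin{equation}\label{lin2}
\cH'=\mu\big(\p_t-\chi\d^2\lambda_\pi\cdot\check\nabla\big)\psi-\chi\d\,\lambda_v\cdot\dot v+\psi\,\cH'[\p_1v,\mu].
\end{equation}
Applying $\p_1$ to \eqref{H} shows that $\cH'[\p_1v,\mu]$ vanishes on $\cC$ and is $O(\d)$ elsewhere.

\subsection{Forcing estimates}

\begin{lemma}\label{lem:forcing}
Let $1\le t<T$. Outside $B_3$ we have $\cH'=0$ and $\|\cE'\|_{L^2([0,t]\times B_3^c)}\le C\d M$. On $\Omega_t$, writing $O_2(M)$ for a function whose $L^2(\Omega_t)$ norm is at most $CM$, we have $\cE'=O_2(M)$ and
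\begin{gather}
\cH',\ \ \ell\cdot\cE'=\d\mu\,O_2(M)+\d^2O_2(M),\label{f1}\\
\|e^{g/2}(\cE')^\perp\|_{L^2(\Omega_t)}\le C\cD^{1/2}+C_\Gamma\d^{2/3}M .\label{f2}
\end{gather}
\end{lemma}
\begin{proof}
Put $\mathcal R(\cP)=\p^I\cP-\cP'$, so that $\cP'=-\mathcal R(\cP)$ for $\cP=\cE,\cG,\cH$. By the chain rule, $\mathcal R(\cP)$ is a sum of products in which $v,\p v,\p\phi$ receive at most $m$ derivatives in all, and no factor receives more than $m-1$.

Outside $B_3$ we have $\phi=\xi_1$, and \eqref{sys} converts time derivatives into space derivatives. Then $\d\mathcal R(\cE)$ is a sum of products, with bounded coefficients, of at least two space derivatives of $\d v$, of total order $m+1$. By \eqref{A3}, its norm in $L^2(B_3^c)$ is at most $C\d^2\|\nabla^mv\|_{L^2(\RR^3)}$. This gives the first claim.

On $\Omega_t$, the functions $v,\phi$ are bounded and $t\le C/\d$. So $\|(v,\phi,\Theta)\|_{H^m(\Omega_t)}\le CM$ by interpolation. Let $\cP$ now stand for any smooth function of $(t,\xi,\Theta,v,\p v,\p\phi)$ whose derivatives are bounded uniformly in $\d$. Apply \eqref{A2} with $k=m-2$ to the bounded functions $\p(\Theta,v,\p v,\p\phi)$. This shows that $\mathcal R(\cP)=O_2(M)$.

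By Taylor's formula, $\cH=\phi_t-\d\chi\,l(v)-\d(1-\chi)\Theta+\d^2\cP$ with $l$ linear. The remainders of the two middle terms vanish on $\cC$, and $\mu\ge\frac1{10}$ elsewhere. This proves \eqref{f1} for $\cH'$. For the same reason $(1-\chi)/\mu$ is of the form $\cP$, so $\cG=\p_tw+\d\cP$ and $\cG'=\d\,O_2(M)$. Linearizing the identity \eqref{key} at a point where $\cE=\cG=\cH=0$ gives
\[
\ell\cdot\cE'=\mu\,\cG'-(\ell\cdot\p_1v)\cH',
\]
which completes \eqref{f1}.

Next, $\cE=\mu\p_tv+A^1(0)\p_1v-\phi_t\p_1v+\d\cP$. By \eqref{H}, $\|\p\phi_t\|_{L^\infty}\le C\d$ and $\|\phi_t\|_{H^{m-1}(\Omega_t)}\le C\d M$. Hence \eqref{A2} gives
\[
\cE'=-\sum_{0<J<I}\binom IJ\,\p^J\mu\;\p^{I-J}\p_tv+\d\,O_2(M)=O_2(M).
\]
Take the $\perp$ components. The terms with $|J|=1$ are bounded pointwise by $C|\p^mv^\perp|$. By \eqref{A2}, applied to $\p^2\mu$ and $\p\p_tv^\perp$ with $k=m-3$, the others have $L^2(\Omega_t)$ norm at most
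\[
C\|v^\perp\|_{H^{m-1}}+C\|v^\perp\|_{C^2}\|\phi\|_{H^m}\le\theta\|\p^mv^\perp\|_{L^2}+C_\theta\|v^\perp\|_{L^2}+C\d^{2/3}M
\]
for any $\theta>0$. Choose $\theta=e^{-\max g}$. Since $\|v^\perp\|_{L^2(\Omega_t)}\le C\d M$ and $\p^Iv^\perp=\dot v^\perp+O(\d^{2/3})\psi$, we obtain \eqref{f2}.
\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Pair \eqref{lin1} with $2e^gS\dot v$, and integrate by parts in the variables $x$, using $dx=\mu\,d\xi$. Pair \eqref{lin2} with $2e^g\psi$, and integrate by parts in $\check\xi$. The sum is
\begin{equation}\label{ident}
\frac{dE}{dt}=\sum\int e^g\Big(\p_1g\,\br{S(A-\phi_t)\dot v,\dot v}+Q+2\br{S\cE',\dot v}+2\cH'\psi\Big)d\xi,
\end{equation}
where
\begin{align*}
Q={}&\br{(\mu D_tS+\p_1(SA^1))\dot v,\dot v}-2\d\br{S\,dA^1[\dot v]\p_1v,\dot v}\\
&+\mu_t\psi^2+2\chi\d\,\psi\,\lambda_v\cdot\dot v-2\psi^2\cH'[\p_1v,\mu]+O_\Gamma(\d^2)(|\dot v|^2+\psi^2).
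\end{align*}
We estimate the terms of \eqref{ident} in order.

\emph{The weight.} On the compact support of $\p_1g$ we have $S(A-\phi_t)=A^1(0)+O(\d)$. By \eqref{diag} and \eqref{eig2}, its $(1,1)$ entry is $\lambda-\phi_t+O(\d^2)=\mu\mathsf c+O(\d^2)$, and $\mathsf c=O(\d)$ there. Thus
\[
\br{S(A-\phi_t)\dot v,\dot v}\le-c|\dot v^\perp|^2+C(\d\mu+\d^2)|\dot v|^2 .
\]

\emph{The form $Q$.} Outside $\cC$ we have $|Q|\le C_\Gamma\d\mu(|\dot v|^2+\psi^2)$. On $\cC$ we use the following facts. By \eqref{boot}, $\p v^\perp=O(\d^{1/2})$, so $\mu D_tS=O(\d^{3/2})$. By \eqref{mu}, $\mu_t=\d\p_1w+O(\d^{3/2})$. The derivatives of $(SA^1)_{11}$, $A^1_{11}$ and $\lambda$ with respect to $\d w$ all equal $1+O(\d^2)$. Hence
\[
Q=\d\big(-\p_1w\,\dot w^2+2\dot w\psi+\p_1w\,\psi^2\big)+O(\d)|\dot v^\perp|(|\dot v|+|\psi|)+O_\Gamma(\d^{3/2})(|\dot v|^2+\psi^2).
\]
The first quadratic form has norm $\d(1+(\p_1w)^2)^{1/2}$, and $|\p_1w|\le1+\vs_1+\d^{1/2}$ on $B_1$. So on $\cC$,
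\[
Q\le\big(1.42\,\d+C_\Gamma\d^{3/2}\big)(|\dot v|^2+\psi^2)+|\dot v^\perp|^2 .
\]

\emph{The forcing.} Since $S=\mathrm{Id}+O(\d^2)$ and $\ell=e_1+O(\d^2)$,
\[
\br{S\cE',\dot v}=(\ell\cdot\cE')\dot w+(\cE')^\perp\cdot\dot v^\perp+O(\d^2)|\cE'||\dot v| .
\]
We use this on $B_3$, and we use $\mu=1$ outside $B_3$. By Lemma \ref{lem:forcing} and the Cauchy--Schwarz inequality, for $t\ge1$ the last two terms of \eqref{ident} have time integral at most
\[
C\cD+C_\Gamma\d M\Big(\int_0^tE\Big)^{1/2}+C_\Gamma\d^{4/3}M^2 .
\]

Now recall that $\d M^2=1+N$, and that $E\le C_\Gamma$ on $[0,1]$ by Lemma \ref{lem:start}. For $t\ge1$ and small $\d$, we have shown that
\[
E(t)+(c\Gamma-C)\cD(t)\le C_\Gamma+1.45\,N(t)+C_\Gamma\d\int_0^tE .
\]
Fix $\Gamma$ so that $c\Gamma\ge C$, and call the right side $G(t)$. Then $E\le G$ on all of $[0,T)$. By Lemma \ref{lem:mu}, $N'\le1.03\,E/(T-t)$, so
\[
G'\le\Big(\frac{3}{2(T-t)}+C\d\Big)G,\qquad\text{and hence}\qquad E+N\le C\big(\d(T-t)\big)^{-3/2}.
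\]
Since $|\p^I(v,\phi)|\le C(|\dot v|+|\psi|)$ and $\mu\ge c\,\d(T-t)$, this gives \eqref{top}.
\end{proof}

\section{Closure of the bootstrap}\label{sec:close}

\subsection{Regularity up to the blowup time}\label{sec:close1}

Let $\tilde v=(v-v^B,\phi-\phi^B)$, and let $\mathsf Q$ be the product of $[t_0-1,t_0]$, where $1\le t_0\le T$, with a unit cube. Summing the first bound in \eqref{top} over dyadic values of $t_0-t$ gives
\[
\|(t_0-t)\,\p^m\tilde v\|_{L^2(\mathsf Q)}\le C\d^{-5/4}.
\]
By Hardy's inequality \eqref{A4} and Lemma \ref{lem:C0},
\begin{equation}\label{Hm1}
\|\tilde v\|_{H^{m-1}(\mathsf Q)}\le C\d^{-5/4},\qquad\|\tilde v\|_{L^\infty}\le C\d .
\end{equation}
Interpolation by \eqref{A1} yields $\|\p^j\tilde v\|_{L^\infty}\le C\d^{1-\frac94\cdot\frac j{15}}$, which is \eqref{main}. For $j\le3$ this is at most $C\d^{11/20}$, which improves \eqref{boot}. Lemma \ref{lem:mu} improves the bound on $T$.

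For $T=1$, the bounds \eqref{Hm1} follow directly from Lemmas \ref{lem:start} and \ref{lem:C0}, so the bootstrap starts. Let $T_*$ be the supremum of the times $T$ for which \eqref{boot} holds. By \eqref{Hm1} and Sobolev embedding, $(v,\phi)$ is $C^{m-4}$ on $[0,T_*]\times\RR^3$. If $\min\mu(T_*,\cdot)$ were positive, then $Dv$ would be bounded, and both the solution and \eqref{boot} would continue. Hence $\min\mu(T_*,\cdot)=0$. All the estimates above hold with $T=T_*$.

For general $v_0\in\cF$, approximate in $H^m$ by data in $\cF\cap H^\infty$. By \eqref{Hm1}, after passing to a subsequence, the times $T_*$ converge and the pairs $(v,\phi)$ converge locally in $C^{13}$. The limit solves \eqref{E} and \eqref{H}, obeys the same estimates, and has $\min\mu(T_*,\cdot)=0$. For $t<T_*$, \eqref{mu} shows that it is a Lipschitz solution of \eqref{sys}. It is therefore the $H^m$ solution, which persists on $[0,T_*)$. This proves (i).

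\subsection{Sharp bounds on first derivatives}

\begin{lemma}\label{lem:sharp}
We have $|(A-\lambda)D_1v|+|\p_1v^\perp|\le C\d^2$. On $B_1$, $\mu=1+\d t\,\p_1w_0+O(\d^2)$.
\end{lemma}
\begin{proof}
Let $V=Lv$. Then \eqref{E} reads
\begin{equation}\label{V}
\mu V+(A-\lambda)\p_1v+\d^2\mu A^\nu\p_\nu v=0 .
\end{equation}
We have $V=O(\d^2)$ at $t=0$ by \eqref{d1}, and $V_1=O(\d^2)$ at all times because $\cG=0$. Apply $L$ to \eqref{V}. The quantities $\p\mathsf c$, $L\mu$ and $L\check\nabla\phi$ are $O(\d)$. Also $L(A-\lambda)=O(\d|V|+\d^3)$, and $(A-\lambda)\p_1v=O(|V|+\d^2)$ by \eqref{V}. Since $A=\operatorname{diag}(\lambda_i)+O(\d^2)$, we find
\[
\mu(D_t+\lambda_iD_1)V_i=O\big(\d|V|+\d^2|\p V|+\d^3\big),\qquad i\ge2 .
\]
Integrate along slow curves, using \eqref{trans}. The part of the integral of $\d|V|/\mu$ over $|\xi_1|\le1$ is at most $C\d\sup|V|$, and is absorbed. Gr\"onwall's inequality handles the rest. Since $\|V\|_{C^2}\le C$, \eqref{A1} gives
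\[
\|V\|_{L^\infty}\le C\d^2+C\d\|\p V\|_{L^\infty}\le C\d^2+C\d\|V\|_{L^\infty}^{1/2}.
\]
Hence $V=O(\d^2)$, and the first claim follows from \eqref{V}.

By \eqref{A1} again, $\p V$ and $\p\p_1v^\perp$ are $O(\d)$. Apply $\p_1$ to $\cG=0$, that is, to $V_1=-\ell^\perp\cdot V^\perp-\d^2\ell\cdot A^\nu\p_\nu v$. As $\ell^\perp$ and $A^\nu_{11}$ are $O(\d^2)$, we get $\p_1V_1=O(\d^3)$. On $B_1$, $\mathsf c$ vanishes for $t>2$. For $t\le2$ we have $|\mathsf c|+|\p_1\mathsf c|\le C\d^2+C\d|\p_1(w-w_0)|$. Integrating $\p_t\p_1w=\p_1V_1-\p_1(\mathsf c\,\p_1w)$ therefore gives $\p_1w=\p_1w_0+O(\d^2)$ on $B_1$. Finally $\lambda_\pi=O(\d^2)$, so $\p_1\lambda=\d\p_1w+O(\d^3)$, and \eqref{H} gives $\mu_t=\d\p_1w_0+O(\d^3)$ there.
\end{proof}

\section{The blowup profile}\label{sec:profile}

\subsection{The blowup time, location and H\"older regularity}

For labels outside $B_{r/4}$ we have $\mu\ge c$, by Lemma \ref{lem:mu} and \eqref{data}. On $B_r$ we have $\p_1w\le-c$, so we may use $p=(w,\check\xi)$ as a coordinate and write $x_1=\cY(t,p)$. The ball $|p|\le r/2$ corresponds to a set of labels between $B_{r/4}$ and $B_r$. On this ball $\cY$ is $C^{14}$ up to $t=T_*$, and by \eqref{d3} and \eqref{main},
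\begin{equation}\label{Y}
\big\|\cY(t,p)+(1-\d t)p_1+\bar P(p)\big\|_{C^4_p}\le C\vs_0 .
\end{equation}
Thus $-\p_{p_1}\cY=-\mu/\p_1w$ has Hessian $\operatorname{diag}(6,2,2)+O(\vs_0)$. It attains its minimum $\tau(t)=1-\d t+O(\vs_0)$ at a unique point $p^*(t)=O(\vs_0)$. Both are $C^1$ on $[0,T_*]$ by the implicit function theorem. If $\xi^*(t)$ is the label of $p^*(t)$, then on all of $\RR^3$,
\begin{equation}\label{mu2}
\mu\approx\tau+\min(|\xi-\xi^*(t)|^2,1).
\end{equation}
So $\mu(T_*,\cdot)$ vanishes only at $\xi_*=\xi^*(T_*)$. At $\xi^*(t)$ and at $\xi_*$ we have $\p_1w=-1+O(\vs_0)$. Evaluating \eqref{mu} at these two labels gives $\tau=(1+O(\vs_0))\d(T_*-t)$. The formulas in (ii) follow from Lemma \ref{lem:sharp}, because the minimum of $\p_1w_0$ is nondegenerate.

In physical variables, \eqref{scale} gives
\begin{equation}\label{grad}
\nabla_\xx(\d v)=\eps^{-1}\,n\otimes D_1v+(0,\check\nabla_\xi v).
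\end{equation}
By Lemma \ref{lem:sharp}, $D_1v$ is a multiple of the right eigenvector of $A$, up to $O(\eps)$. Also $|D_1v|\le C/\tau$, and $D_1w=-1/\tau$ at $p^*$. This proves the derivative bounds in (iii), and shows that $T_*$ is the lifespan. Integrating \eqref{mu2} in $\xi_1$ shows that $|\xi-\xi'|\le C|x-x'|^{1/3}$ when $|x-x'|\le1$. Since $v$ is Lipschitz in $\xi$, it is $C^{1/3}$ in $x$.

\subsection{Convergence to a self-similar profile}

Let $f(t,\cdot)$ be the quadratic Taylor polynomial of $\cY(t,p_1^*,\cdot)$ at $\check p^*$. Its coefficients are $O(\vs_0)$. Since $\nabla_p\p_{p_1}\cY(t,p^*)=0$, we have, with $p'=p-p^*$,
\begin{equation}\label{taylor}
\cY(t,p)-f(t,\check p)=-\tau p_1'-\bar P(p')-\cQ(t,p'),\qquad\cQ=O(|p'|^3),\quad\|\cQ\|_{C^4_p}\le C\vs_0 .
\end{equation}
At $t=T_*$ and $\check p'=0$ this says $x_1-(x_*)_1=-(1+O(\vs_0))(w-p_1^*)^3$. So the exponent $\frac13$ is sharp, which completes (iii).

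In the variables \eqref{ss}, with $\cQ_\tau=\tau^{-3/2}\cQ(t,\tau^{1/2}\,\cdot\,)$, the identity \eqref{taylor} becomes
\begin{equation}\label{alg}
-y_1=W+\bar P(W,\check y)+\cQ_\tau(W,\check y).
\end{equation}
Thus $W=-y_1+O(|y|^3)$, as is true of $\bar W$. On its domain, $|\nabla^j\cQ_\tau(p)|\le C\vs_0(1+|p|)^{3-j}$ for $j\le4$. Rescale a given $y$ to unit size, with weights $(3,1,1)$. Then \eqref{alg} becomes an $O(\vs_0)$ perturbation, in $C^4$, of the equation for $\bar W$, whose $W$-derivative is comparable to $1$. The implicit function theorem gives \eqref{near}.

As $t\to T_*$, $\bar P+\cQ_\tau$ converges in $C^{14}_{\rm loc}$ to the cubic Taylor polynomial $P$ of $\bar P+\cQ(T_*,\cdot)$. Comparing \eqref{alg} with \eqref{WP}, we conclude that $W\to W_P$ in $C^{14}_{\rm loc}$.

Now let $\hat\xi=(\eta,\check\xi)\in B_R\setminus B_{r/4}$. Define $\mathsf w(\tau,x)$ by $-x_1=\tau\mathsf w+\bar P(\mathsf w,\check x)$; it is the Burgers evolution of $\bar W$, at time $1-\tau$. By \eqref{main}, with $w_0$ evaluated at $\hat\xi$,
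\[
x_1=\eta+\d t\,w_0+O(\d),\qquad w=w_0+O(\d),\qquad\nabla_xw=\frac{\nabla w_0}{1+\d t\,\p_1w_0}+O(\d^{17/20}),
\]
and $\d^{17/20}\le C\vs_1\br{\hat\xi}^{-2}$. Replacing $w_0$ by $\bar W$ costs the errors in \eqref{d4}. It produces the value and gradient of $\mathsf w(1-\d t,\cdot)$ at a point displaced in $x_1$ by $O(\vs_0\br{\hat\xi})$. The modulation in \eqref{ss} moves $\tau$, $x$ and $w$ by a further $O(\vs_0)$, and changes the Jacobian by $O(\vs_0)$. By homogeneity, these displacements change $(\mathsf w,\p_1\mathsf w,\check\nabla\mathsf w)$ by $O(\vs_0)$ times $(\br{\hat\xi},\br{\hat\xi}^{-2},1)$. Since $\br{\hat\xi}\approx\tau^{1/2}\br y$, this proves \eqref{d4} for $W$, up to a constant.

\subsection{The $\dot H^m$ bound in self-similar variables}

Write $y_1=\tau^{-3/2}F(t,\xi)$ and $\varrho^2=\p_1F\approx\mu$. By \eqref{taylor} and \eqref{mu2}, $\tau+|\nabla F|\le C\varrho^2$ and $|\nabla^2F|\le C\varrho$. We have $dy=\tau^{-5/2}\varrho^2d\xi$ and
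\[
\tau^{-1/2}\p_{y_1}=\tau\varrho^{-2}\p_1,\qquad\tau^{-1/2}\p_{y_\nu}=\p_\nu-\varrho^{-2}F_\nu\,\p_1 .
\]
Hence $|\nabla_yv|\le C\tau^{1/2}$, and $\tau^{-m/2}\nabla_y^mv$ is a sum of terms
\[
O(1)\,\nabla^{n_0}v\prod_{i\ge1}\varrho^{-2}\nabla^{n_i+1}F,\qquad n_i\ge1,\quad n_0+n_1+\dots=m .
\]
By \eqref{main}, derivatives of $(v,F)$ of orders $1$ to $6$ are bounded. By \eqref{top}, those of order $m$ are $O(\tau^{-5/4})$ in $L^2$. Outside $B_3$ only $\nabla^mv$ occurs, and it contributes $C\tau^{m/2-5/2}$ to $\|\nabla_y^mv\|_{L^2_y}$.

On $B_3$, a term with no derivative of order above $6$ is $O(\varrho^{1-m})$. By \eqref{mu2} it contributes at most
\[
C\tau^{m/2-5/4}\|\varrho^{2-m}\|_{L^2(B_3)}\le C\tau^{1/2}.
\]
Any other term is $O(\varrho^{5-m})$ times the product of its derivatives of order above $6$. By \eqref{A2} that product is $O(\tau^{-5/4})$ in $L^2$, so the term contributes at most $C\tau^{m/2-5/4}\tau^{(6-m)/2}\tau^{-5/4}=C\tau^{1/2}$. This proves \eqref{Hm} and completes (iv).

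\section{Vorticity bounds and vorticity creation}\label{sec:vort}

Follow a particle. By \eqref{trans}, $\mu\dot\eta\approx-1$ along it, so $\eta$ decreases through an interval of length comparable to $1/\d$. By \eqref{main},
\begin{equation}\label{d1v}
\p_1v=\p_1\eta\;\p_1w_0(\eta,\check\xi)\,e_1+O(\d^{17/20}).
\end{equation}
Using \eqref{grad}, $d\tt=\d^3dt/\beta$ and \eqref{d2}, we obtain
\begin{equation}\label{int}
\int|\nabla(u,\sigma)|\,d\tt\le C\d\int\big((1+|\eta|)^{-2/3}+\d^{17/20}\big)\,|d\eta|\le C\d^{2/3}.
\end{equation}
Hence $\mathsf J=\nabla X=\mathrm{Id}+O(\eps^{1/3})$. Since $\nabla k\circ X=\mathsf J^{-T}\nabla k_0$, equation \eqref{vort} takes Cauchy's form
\begin{equation}\label{cauchy}
\frac d{d\tt}\big(\mathsf J^{-1}\zeta\big)=\frac{\alpha\sigma}{\gamma\rho}\,\mathsf J^{-1}\big(\nabla\sigma\times\mathsf J^{-T}\nabla k_0\big)
\end{equation}
along the particle. By \eqref{d1}, $\zeta_0$ and $\nabla k_0$ are bounded, so \eqref{int} gives (v).

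Now assume the hypotheses of (vi). Consider the particle labeled $\xx_0$, or any sufficiently close one. Along it $\check\xi=\check\xi_0+O(\d)$, and $\eta$ decreases from a value in $[c/\d,2\kappa_0/\d]$ to $O(\vs_0)$. Since $\nabla^2w_0$ is bounded, \eqref{create}, \eqref{d4} and \eqref{d1v} give
\[
-\p_1w\ge c(1+|\eta|)^{-2/3}\ge c\,\d^{2/3}.
\]
By \eqref{grad} and Lemma \ref{lem:sharp}, it follows that $\nabla\sigma=\p_{\xx_1}\sigma\,(e_1+O(\d^{4/3}))$, with $\p_{\xx_1}\sigma\approx\eps^{-1}\p_1w/\mu<0$. The right side of \eqref{cauchy} is therefore
\[
\frac{\alpha\sigma}{\gamma\rho}\,\p_{\xx_1}\sigma\,\big(e_1\times\nabla k_0+O(\eps^{1/3})|\nabla k_0|\big).
\]
Its component along $e_1\times\nabla k_0$ has a strict, constant sign. As $\zeta_0=0$, we conclude that $\zeta\ne0$ for all $t>0$. For $t$ close to $T_*$,
\[
|\zeta|\ge c\,|\nabla k_0|\;\d\int_1^{c/\d}\eta^{-2/3}\,d\eta\ge c\,\eps^{1/3}|\nabla k_0| .
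\]
The flow is uniformly bi-Lipschitz, so these particles fill a neighborhood of the blowup point. This proves (vi).

\section{Conclusion of the proof: Theorems \ref{thm:main} and \ref{thm:open}}\label{sec:end}

Theorem \ref{thm:main} has been proved in Sections \ref{sec:close}--\ref{sec:vort}. The inequalities \eqref{data} are strict and their weights are bounded below, so $\cF$ is open in $H^m$. It remains to exhibit the data in Theorem \ref{thm:open}.

\emph{Irrotational data.} Let $R_1^3=4\kappa_0/\d$, and set
\[
\Psi=-\Big(\tfrac12(1+|\check x|^2)\bar W^2+\tfrac34\bar W^4\Big)\chi_0\Big(\frac{x_1}{R_1^3},\frac{\check x}{R_1}\Big).
\]
Then $\p_1\Psi=\bar W$ where the cutoff equals $1$, and $|\p^I\Psi|\le C_I\br x^{4-3I_1-|\check I|}$. Take
\[
u_0=\tfrac{\kappa_0}2e_1+\tfrac12\d^4\nabla_\xx\Psi,\qquad q_0=(u_0)_1,\qquad k_0=\eps\,x_2\,\chi_0(x_1/R_1^3,\check x).
\]
This velocity is irrotational, and $w_0=\p_1\Psi$, $z_0=0$, $a_0=\d^2\check\nabla\Psi/\sqrt2$. Since $\br x\le CR_1$ on the support, the bounds on $\Psi$ give \eqref{data} with $R=4$. We have $\xi_0=0$. On the tube $0\le x_1\le2\kappa_0/\d$, $|\check x|\le1$, which contains the label $\xx_0$, we have $w_0=\bar W$ and $\nabla_\xx k_0=\d e_2$. So \eqref{create} holds. The steepest slope of $u_1+q$ is $-1/\eps$.

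\emph{The data of \cite[Section 3.2]{BSV3}.} These are functions $(W,Z,A,K)$ of a sheared variable $(x_1-O(\d|\check x|^2),\check x)$, supported where $|x_1|\le\d^{-2}$ and $|\check x|\le\d^{-2/3}$. Up to constant factors they are defined like our $(w,\d v^\perp)$, but with $\sigma$ for $q$, with $k$ for $h-1$, and in a frame within $O(\d^3|\check x|)$ of the Cartesian one. If that frame is not constant, the background velocity must be cut off for the data to lie in $H^m$; we do so on twice the supporting box. With $V=(Z,A,K)$, the hypotheses made there include
\begin{gather*}
|W|\le C\br x,\qquad|\p_1W|\le C\br x^{-2},\qquad|\check\nabla W|\le C,\\
|V|+|\nabla V|\le C\eps,\qquad|\p_1V|\le C\eps^{3/2},\qquad\|W\|_{\dot H^m}+\d^{-1}\|V\|_{\dot H^m}\le C .
\end{gather*}
They also give \eqref{d3} and \eqref{d4} for $W$, with some fixed $r$, with $R=\eps^{-1/10}$, and with $(\vs_0,\vs_1,\vs_2)=(\eps^{1/10},\eps^{1/11},\eps^{1/12})$.

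The shear, the change of frame and the factor $h=1+O(\eps)$ alter these bounds only by constants, after halving $r$ and lowering $R$ by $1$. For the $\dot H^m$ bound, use \eqref{A3} and Poincar\'e's inequality in $\check x$. The latter costs $\d^{-2/3}$ per derivative, while each derivative falling on the Jacobian of the shear or on the frame gains at least $\d$. So \eqref{data} holds.

Finally, $\p_1W$ has a nondegenerate minimum $-1$ at the origin, and $\p_1w_0$ differs from it by $O(\eps)$. Hence $\p_1w_0(\xi_0)=-1+O(\eps)$ and $\xi_0=O(\d)$, as used in Remark \ref{rem:compare}. The additional hypotheses of \cite[Theorem 7.4]{BSV3} give \eqref{create}. \qed

\appendix
\section{Appendix: interpolation}

We use the following standard inequalities; see \cite{Ni} and \cite[Chapter 13]{Ta}. On a unit cube in $\RR^4$, for $j\le k$ and $j\le14$ respectively,
\begin{equation}\label{A1}
\|\p^ju\|_{L^\infty}\le C\|u\|_{L^\infty}^{1-j/k}\|u\|_{C^k}^{j/k},\qquad\|\p^ju\|_{L^\infty}\le C\|u\|_{L^\infty}^{1-j/15}\|u\|_{H^{17}}^{j/15}.
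\end{equation}
On a fixed bounded Lipschitz domain, and hence on $\Omega_t$ uniformly in $t\ge1$,
\begin{equation}\label{A2}
\Big\|\prod_i\p^{j_i}u_i\Big\|_{L^2}\le C\sum_i\|u_i\|_{H^k}\prod_{l\ne i}\|u_l\|_{L^\infty},\qquad\sum j_i\le k .
\end{equation}
For $U\in H^m(\RR^3)$ with $|U|\le1$, and $1\le n_i\le m$,
\begin{equation}\label{A3}
\Big\|\prod_i\nabla^{n_i}U\Big\|_{L^2}\le C\|\nabla U\|_{L^\infty}^{e}\|\nabla^mU\|_{L^2},\qquad\sum n_i=m+e,\quad e\in\{0,1\}.
\end{equation}
This follows from H\"older's inequality and the Gagliardo--Nirenberg bounds for $\nabla^nU$ in $L^{2m/n}$ and in $L^{2(m-1)/(n-1)}$. For $e=0$ use the first bound. For $e=1$ and $d$ factors, interpolate between the two with weight $(m-1)/(dm-m-1)$ on the second.

Lastly, on $\mathsf Q=[t_0-1,t_0]\times[0,1]^3$,
\begin{equation}\label{A4}
\|u\|_{H^{m-1}(\mathsf Q)}\le C\|(t_0-t)\,\p^mu\|_{L^2(\mathsf Q)}+C\|u\|_{L^2(\mathsf Q)}.
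\end{equation}
On the half $t\le t_0-\frac12$ this is ordinary interpolation. On the other half, apply Hardy's inequality $\int|U|^2dt\le4\int(t_0-t)^2|\p_tU|^2dt$ to $U=\p^{m-1}u$ times a cutoff vanishing at $t=t_0-1$.

\end{document}
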